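\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Explicit Bounds for the Quasiconformal Homogeneity of Hyperbolic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kwakkel and Markovic proved that the quasiconformal homogeneity constants of hyperbolic genus zero surfaces other than the disk have an infimum $\KK>1$, and asked for an explicit estimate. We show that $\sqrt{7/5}\le \KK<1.76$. The lower bound holds in every genus, provided that a shortest closed geodesic separates the surface. Without any such hypothesis we obtain an explicit bound in terms of the systole, which gives $K>1+1/(100g)$ for closed surfaces of genus $g$.
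\end{abstract}

\section{Introduction and statement of results}

Denote by $\FF_K(M)$ the set of $K$-quasiconformal homeomorphisms of a Riemann surface $M$ onto itself. The surface is \emph{$K$-quasiconformally homogeneous} if any point can be sent to any other by a member of $\FF_K(M)$. The notion goes back to Gehring and Palka~\cite{GP}. For hyperbolic manifolds of dimension $n\ge3$ other than hyperbolic space, Bonfert-Taylor, Canary, Martin and Taylor~\cite{BCMT} bounded $K$ away from $1$. In dimension two, such bounds are known for closed hyperelliptic surfaces~\cite{BBCT}. They are also known when the maps are restricted: to maps extending to the sphere~\cite{BCMTW}, to maps homotopic to conformal ones~\cite{BBCT,BMRT}, or to certain subgroups of the mapping class group~\cite{Gr,V}. See~\cite{BCT} for a survey.

Let $\KK$ be the infimum of those $K$ for which some hyperbolic genus zero surface other than $\D^2$ is $K$-quasiconformally homogeneous. Kwakkel and Markovic~\cite{KM} proved that $\KK>1$. Their proof uses a normal family argument and yields no numerical value, while the upper bound they quote from~\cite{GP} is about $10^3$. They asked for an explicit estimate, and we know of no later one.

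Our main result gives such an estimate and replaces the genus zero hypothesis by a condition on one curve. We write $|\gamma|$ for hyperbolic length, and $\lambda(M)$ for the infimum of the lengths of homotopically non-trivial closed curves in $M$.

\begin{thma}[Separating geodesics]
Let $M$ be a $K$-quasiconformally homogeneous hyperbolic surface of any genus, compact or not. Then every separating simple closed geodesic $\alpha\subset M$ satisfies
\[
K\,|\alpha|>\sqrt{7/5}\;\lambda(M).
\]
In particular, if $M$ has genus zero and $M\ne\D^2$, then $K\ge\sqrt{7/5}=1.1832\ldots$
\end{thma}

\begin{cor}
A genus zero surface that is $K$-quasiconformally homogeneous for some $K<\sqrt{7/5}$ is conformally equivalent to $\PP^1$, $\C$, $\C^*$ or $\D^2$.
\end{cor}

The proof has the following plan. If the inequality fails, two images of $\alpha$ cross and produce a pair of pants with short boundary curves. Sending a central point of this pair of pants to any $y\in\alpha$, we find a short geodesic that crosses $\alpha$ near $y$. On the other hand, we use a shortest arc from $\alpha$ to itself to locate a point of $\alpha$ near which no short geodesic can cross.

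The use of short geodesics, their intersections in two points, the pair of pants and the summing of perimeters of triangles all come from~\cite{KM}. We replace the compactness arguments of that paper by Hersch's estimate for harmonic measure and by an estimate of the length saved at a corner. Its three-circle configuration is replaced by the barrier Lemma of section~\ref{sec_barrier}.

The next result has no topological hypothesis.

\begin{thmb}[Arbitrary surfaces]
If $M\neq\D^2$ is a $K$-quasiconformally homogeneous hyperbolic surface, then
\[
K>1+\tfrac1{25}\,e^{-\lambda(M)/2}.
\]
If $M$ is closed of genus $g$, then $K>1+1/(100g)$.
\end{thmb}

This makes effective the fact, used in~\cite[Lemma 2.2]{KM}, that $\lambda(M)\to\infty$ as $K\to1$. It also supplies the explicit bound in genus $g$ requested in~\cite[Problem 1]{BCT}. Vlamis~\cite{V} proved $\log K\ge 1/(7000g^2)$ for maps in a torsion-free subgroup of the mapping class group, and asked whether a bound of that order holds for all maps. Theorem B shows that it does. Finally, we improve the upper bound.

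\begin{thmc}[Examples]
There is a hyperbolic genus zero surface other than $\D^2$ that is $1.76$-quasiconformally homogeneous with room to spare; more precisely, $\KK<1.76$.
\end{thmc}

Section 2 collects the geometric estimates and proves Theorem B. Section 3 proves Theorem A. Section 4 proves Theorem C and describes what remains open.

\section{Preliminaries}

\subsection{Definitions}

In sections 2 and 3, $M=\D^2/\Gamma$ is a $K$-quasiconformally homogeneous hyperbolic surface with $\Gamma$ non-trivial, $d$ is the distance of curvature $-1$, and
\[
\lambda=\lambda(M),\qquad c=\sqrt{7/5}.
\]
By~\cite[Theorem 1.1]{BCMT}, $\lambda>0$. Thus $M$ has no cusps, and $\lambda$ is also the infimum of the lengths of simple closed geodesics. We use the standard facts about geodesic representatives of curves and arcs, and the formulas of hyperbolic trigonometry, found in~\cite{Buser,FM}.

For $f\in\FF_K(M)$ and a simple closed geodesic $\gamma$, let $f_*\gamma$ be the geodesic homotopic to $f(\gamma)$. It is simple, and it separates if $\gamma$ does. Wolpert's inequality states that
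\[
|f_*\gamma|\le K|\gamma|.
\]
A \emph{line} is a complete geodesic in $\D^2$. For a quasiconformal homeomorphism $F$ of $\D^2$ and a line $L$, let $F_*L$ be the line joining the images of the endpoints of $L$. If $F$ lifts $f$ and $L$ lifts $\gamma$, then $F_*L$ lifts $f_*\gamma$.

We record four formulas.
\begin{enumerate}
\item[(T1)] A line at distance $t$ from $z$ cuts off an arc of $\partial\D^2$ of visual angle $\phi\le180^\circ$ at $z$, where $\sinh t=\cot(\phi/2)$, or equivalently $\tanh t=\cos(\phi/2)$.
\item[(T2)] Let two lines cross at $x$ at an angle $\theta\le90^\circ$. A point of one line at distance $s$ from $x$ is at distance $t$ from the other, where $\sinh t=\sinh s\sin\theta$. Each endpoint of one line projects orthogonally to a point of the other at distance $\log\cot(\theta/2)$ from $x$.
\item[(T3)] If two lines are at distance $h>0$, the orthogonal projection of one to the other is an interval of radius $\log\coth(h/2)$, centered at the foot of the common perpendicular.
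\item[(T4)] If two lines at distance $s>0$ cut off disjoint arcs of visual angles $\phi,\phi'$, and the two remaining arcs have angles $g,g'$, then
\[
\sinh^2(s/2)=\frac{\sin(g/2)\sin(g'/2)}{\sin(\phi/2)\sin(\phi'/2)}.
\]
\end{enumerate}

\subsection{Geometrical estimates}

Let $\mu(r)$ be the modulus of the Gr\"otzsch ring $\D^2\setminus[0,r]$, normalized by $\mu(1/\sqrt2)=\pi/2$. The function $\mu(r)+\log r$ is decreasing, and with $r'=\sqrt{1-r^2}$,
\begin{equation}\label{eq_mu}
\log\frac{(1+\sqrt{r'})^2}{r}<\mu(r)<\log\frac{2(1+r')}{r};
\end{equation}
see~\cite[Chapter 5]{AVV}. Put $m(\phi)=\mu(\sin(\phi/4))$. This is a decreasing function with $m(180^\circ)=\pi/2$. The first assertion below is due to Hersch~\cite{H}.

\begin{lem}[Visual angles]\label{lem_visual}
Let $F$ be a $K$-quasiconformal homeomorphism of $\D^2$. Let $I\subset\partial\D^2$ be an arc of visual angle $\phi$ at $z$, and let $\phi'$ be the visual angle of $F(I)$ at $F(z)$. Then $m(\phi)/K\le m(\phi')\le Km(\phi)$. If $K\le c$, it follows that
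\begin{enumerate}
\item[\textup{(i)}] $\phi\le125^\circ$ implies $\phi'<180^\circ$;
\item[\textup{(ii)}] $\phi\ge115^\circ$ implies $\phi'>79^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
Normalize so that $z=F(z)=0$, and lift $F$ under $w\mapsto w^2$. The two preimages of $I$ are opposite sides of a quadrilateral of modulus $(2/\pi)m(\phi)$, and the lift changes this modulus by a factor of at most $K$. By~\eqref{eq_mu},
\[
m(125^\circ)>1.96>c\,\pi/2,\qquad c\,m(115^\circ)<2.055\,c<2.44<m(79^\circ).
\]
These give (i) and (ii).
\end{proof}

\begin{lem}[Intersections of images]\label{lem_cross}
Let $K\le c$ and let $\alpha\subset M$ be a simple closed geodesic. Then two of the geodesics $f_*\alpha$, $f\in\FF_K(M)$, cross.
\end{lem}

\begin{proof}
These geodesics have bounded length, so their lifts form a locally finite family of lines. Suppose that no two cross. A complementary region of the family is then bounded by disjoint lines, and so contains an open ideal triangle. Let $z$ be the center of this triangle.

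Choose a point $x$ on a lift $\wt\alpha$ of $\alpha$, and a lift $F$ of a member of $\FF_K(M)$ with $F(x)=z$. The line $F_*\wt\alpha$ misses the triangle, so it cuts off an arc of angle at most $120^\circ$ at $z$. The image of this arc under $F^{-1}$ has angle $180^\circ$ at $x$, contrary to Lemma~\ref{lem_visual}(i).
\end{proof}

\begin{lem}[Corners]\label{lem_corner}
Let $\sigma\subset M$ be a simple closed curve made of two geodesic arcs. Suppose that its two corners have angles $\phi_1,\phi_2<\pi$, measured on the same side of $\sigma$. Then
\[
\lambda\le|\sigma|+2\log\sin(\phi_1/2)+2\log\sin(\phi_2/2).
\]
\end{lem}

\begin{proof}
Two points of $\D^2$ are joined by only one geodesic, so $\sigma$ is homotopically non-trivial. In the upper half-plane, we may take a lift $\wt\sigma$ invariant under $z\mapsto e^\ell z$, where $\ell\ge\lambda$ is the length of the geodesic homotopic to $\sigma$. The side $W$ of $\wt\sigma$ on which the angles are measured is locally convex, hence convex. Therefore the upward vertical ray from each point of $\wt\sigma$ lies in $\overline W$.

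Parametrize $\wt\sigma$ by arc length $t$, heading toward $\infty$. Let $\omega$ be the angle from its tangent to the upward direction, measured through $W$. Along a geodesic arc we have $\omega'=\sin\omega$ and $(\log\operatorname{Im}z)'=\cos\omega$, so
\[
\log\operatorname{Im}z-t-2\log\cos(\omega/2)
\]
is constant. At a corner of angle $\phi$, the value of $\omega$ drops from $\omega_+ +\pi-\phi$ to some $\omega_+\in[0,\phi]$, and
\[
\cos\frac{\omega_++\pi-\phi}{2}\le\cos\frac{\omega_+}2\,\sin\frac\phi2 .
\]
Over one period $\log\operatorname{Im}z$ increases by $\ell$. Summing over the two arcs gives the claim.
\end{proof}

\begin{cor}\label{cor_ortho}
Let $\gamma\subset M$ be a separating simple closed geodesic.
\begin{enumerate}
\item[\textup{(i)}] Let $\delta$ be a simple geodesic arc that meets $\gamma$ exactly at its endpoints, orthogonally. If $J\subset\gamma$ is an arc joining these endpoints, then $|\delta|+|J|\ge\lambda+2\log2$.
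\item[\textup{(ii)}] Distinct lifts of $\gamma$ are at distance at least $\lambda-|\gamma|/2+2\log2$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $\gamma$ separates, both ends of $\delta$ lie on the same side of it. So (i) is Lemma~\ref{lem_corner} with two right angles.

Let $h$ be the least distance between distinct lifts of $\gamma$. The open $h/2$-neighborhood of $\gamma$ is an embedded annulus. Hence a common perpendicular of length $h$ projects to an arc $\delta$ as in (i). Taking $J$ to be the shorter arc gives (ii).
\end{proof}

\subsection{Surfaces of arbitrary genus}

Lemmas~\ref{lem_visual} and~\ref{lem_cross} suffice for Theorem B. We show that the images of a short geodesic come close to every point, and then count them. An area argument of this kind, for a single geodesic, appears in~\cite{V}.

\begin{proof}[Proof of Theorem B]
Suppose that $K-1\le e^{-\lambda/2}/25$. Then $K<c$ and $(K-1)\lambda<0.03$, so there is a simple closed geodesic $\alpha$ with $K|\alpha|<\lambda+0.03$. Let $\mathcal L$ be the set of lifts of the geodesics $f_*\alpha$, $f\in\FF_K(M)$. Two of these geodesics cross, by Lemma~\ref{lem_cross}. The collar lemma then gives $\sinh((\lambda+0.03)/2)>1$, so $\lambda>1.73$. Put $\rho=\pi(K-1)$ and note that $\rho<0.053$.

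Every $z\in\D^2$ is within distance $\rho$ of a line in $\mathcal L$. Indeed, send a point of a lift $\wt\alpha$ to $z$ by a lift $F$ of a member of $\FF_K(M)$. Let $t=d(z,F_*\wt\alpha)$, and let $\phi$ be as in (T1). Lemma~\ref{lem_visual} and the monotonicity of $\mu(r)+\log r$ give
\[
\frac\pi2(K-1)\ge m(\phi)-\frac\pi2\ge-\frac12\log\bigl(2\sin^2(\phi/4)\bigr)=-\frac12\log(1-\tanh t)\ge\frac t2 .
\]

Fix $o\in\D^2$, and let $N$ be the number of lines in $\mathcal L$ within distance $1+\rho$ of $o$. Their $\rho$-neighborhoods cover the disk of radius $1$ about $o$. Each covers an area of at most $4\sinh\rho$, so
\begin{equation}\label{eq_cover}
4N\sinh\rho\ge2\pi(\cosh1-1)>3.4 .
\end{equation}

Each of these lines is the axis of an element $T\in\Gamma$ of translation length less than $\lambda+0.03$. This gives $2N$ distinct points $T^{\pm1}(o)$. Their distances from $o$ are at least $\lambda$ and at most
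\[
\lambda+0.03+2\log\cosh(1.053)<\lambda+0.98,
\]
and their mutual distances are at least $\lambda$. If two of them subtend an angle $\theta$ at $o$, the cosine rule gives
\[
\sinh^2(\lambda/2)\le\sinh^2(0.49)+\sinh^2(\lambda+0.98)\sin^2(\theta/2).
\]
As $\lambda>1.73$, this implies
\[
\sin(\theta/2)\ge0.85\,(1-e^{-\lambda})\,e^{-0.98}e^{-\lambda/2}>0.26\,e^{-\lambda/2}.
\]
Hence $N\le(\pi/0.52)e^{\lambda/2}<6.05\,e^{\lambda/2}$. But $\sinh\rho<0.126\,e^{-\lambda/2}$, so $4N\sinh\rho<3.1$. This contradicts~\eqref{eq_cover}.

If $M$ is closed of genus $g$, it contains an embedded open disk of radius $\lambda/2$. Comparing areas gives $\cosh(\lambda/2)\le2g-1$, so $e^{\lambda/2}<4g$.
\end{proof}

\section{Quasiconformal homogeneity and separating geodesics}

Throughout this section we assume, for a contradiction, that $\alpha\subset M$ is a separating simple closed geodesic whose length $a$ satisfies
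\begin{equation}\label{eq_hyp}
Ka\le c\lambda .
\end{equation}
Since $a\ge\lambda$ and $K\ge1$, this gives $K\le c$ and $a\le c\lambda$.

\subsection{Two circles and a pair of pants}

The first assertion of the next lemma follows the two-circle Lemma of~\cite{KM}. The second takes the angle of intersection into account.

\begin{lem}[Two circles]\label{lem_two}
Let $\gamma_1,\gamma_2$ be crossing separating simple closed geodesics with $|\gamma_1|/4+|\gamma_2|/2<\lambda$. Then they meet in exactly two points. If $\theta$ is the angle at either point, then
\[
|\gamma_1|+|\gamma_2|\ge2\lambda+4\log\frac2{\sin\theta}.
\]
\end{lem}

\begin{proof}
The number of intersections is even. If it were at least four, two of them would be joined by an arc of $\gamma_1$ of length at most $|\gamma_1|/4$, and by an arc of $\gamma_2$ of length at most $|\gamma_2|/2$. These arcs would form a non-trivial loop shorter than $\lambda$.

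Each geodesic is therefore cut into two arcs, and choosing one arc from each gives four loops to which Lemma~\ref{lem_corner} applies. Two complementary loops have corner angles $\theta,\theta'$, where $\theta'$ is an angle at the other intersection point. The remaining two have corner angles $\pi-\theta,\pi-\theta'$. The total length of each pair is $|\gamma_1|+|\gamma_2|$, so
\[
|\gamma_1|+|\gamma_2|\ge2\lambda-4\log\min\Bigl\{\sin\frac\theta2\sin\frac{\theta'}2,\ \cos\frac\theta2\cos\frac{\theta'}2\Bigr\}.
\]
If $\theta+\theta'\le\pi$, the first product is at most $\frac12\sin\theta$. Otherwise the second one is.
\end{proof}

\begin{lem}[A short pair of pants]\label{lem_pants}
We have $\lambda>7.56$. Moreover, $M$ contains a pair of pants bounded by separating geodesics of length at most $Ka$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem_cross}, there are crossing separating simple closed geodesics $\gamma_1,\gamma_2$ of length at most $Ka\le c\lambda$. Since $3c/4<1$, Lemma~\ref{lem_two} applies. It gives $2c\lambda\ge2\lambda+4\log2$, so $\lambda\ge2\log2/(c-1)>7.56$.

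The two intersection points determine four arcs. We may assume that a longest one lies in $\gamma_2$. Let $\eta$ be the other arc of $\gamma_2$. A regular neighborhood of $\gamma_1\cup\eta$ is a pair of pants. Its boundary curves are homotopic to $\gamma_1$ and to the two loops formed by $\eta$ and an arc of $\gamma_1$. By the choice of $\eta$, these two loops have length at most $|\gamma_2|$.

All three curves are non-trivial. They all separate $M$, because $\eta$ disconnects the component of $M\setminus\gamma_1$ containing it. No two are homotopic, since two homotopic ones would cobound an annulus outside the neighborhood and would not separate. Their geodesic representatives bound the required pair of pants.
\end{proof}

\subsection{Crossings near a prescribed point}

\begin{lem}\label{lem_center}
There are a point $z\in\D^2$ and lifts $X_1,X_2,X_3$ of separating simple closed geodesics of length at most $Ka$ with the following property. For every $K$-quasiconformal homeomorphism $F$ of $\D^2$ and every line $Y$ through $F(z)$, some $F_*X_j$ crosses $Y$ and satisfies
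\[
\sinh d(F(z),F_*X_j)<1.22 .
\]
\end{lem}

\begin{proof}
Cut the pair of pants of Lemma~\ref{lem_pants} into two right-angled hexagons and lift one of them. Let $X_1,X_2,X_3$ extend the three sides that come from the boundary. These sides have lengths $\ell_1,\ell_2,\ell_3\in[\lambda/2,c\lambda/2]$. If $s=d(X_1,X_2)$, the hexagon formula gives
\[
2\sinh^2\frac s2=\frac{\cosh(\ell_1-\ell_2)+\cosh\ell_3}{\sinh\ell_1\sinh\ell_2}
\le\frac{\cosh((c-1)\lambda/2)+\cosh(c\lambda/2)}{\sinh^2(\lambda/2)}<0.095 .
\]
Here we used that the last quotient decreases in $\lambda$, and that $\lambda>7.56$. The same bound holds for the other two pairs of lines.

The lines $X_j$ cut off disjoint closed arcs $I_1,I_2,I_3$, which we label counterclockwise with indices modulo $3$. Let $G_j$ be the closed gap between $I_j$ and $I_{j+1}$. Choose $z$ so that each $I_j\cup G_j$ has visual angle $120^\circ$ at $z$.

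Apply (T4) to $X_j$ and $X_{j+1}$, with $g$ the angle of $G_j$. We have $\phi,\phi'<120^\circ$ and $120^\circ<g'<240^\circ$, so
\[
\sin\frac g2\le\frac{\sqrt3}2\cdot\frac{0.095}2<\sin2.5^\circ .
\]
Thus each gap has angle less than $5^\circ$. Consequently $I_j$ has angle greater than $115^\circ$, and $\widehat I_j=G_{j-1}\cup I_j\cup G_j$ has angle less than $125^\circ$.

Let $\xi,\xi'$ be the preimages under $F$ of the endpoints of $Y$. By Lemma~\ref{lem_visual}(i), no $\widehat I_j$ contains both. Any two gaps lie in a common $\widehat I_j$, so one of the points, say $\xi$, lies in the interior of some $I_j$. Then $\xi'\notin I_j$, and hence $F_*X_j$ crosses $Y$.

By Lemma~\ref{lem_visual}, the angle of $F(I_j)$ at $F(z)$ lies between $79^\circ$ and $180^\circ$. Now (T1) gives $\sinh d(F(z),F_*X_j)<\cot39.5^\circ<1.22$.
\end{proof}

\subsection{The barrier Lemma}\label{sec_barrier}

Call a separating simple closed geodesic $\gamma$ \emph{short} if $|\gamma|+a\le12\lambda/5$. Fix a lift $\wt\alpha$ of $\alpha$.

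\begin{lem}[Barrier Lemma]\label{lem_barrier}
There is a point $y\in\wt\alpha$ such that every lift $L$ of a short geodesic that crosses $\wt\alpha$ satisfies $\sinh d(y,L)>1.22$.
\end{lem}

\begin{proof}
We may assume that some short geodesic crosses $\alpha$. A \emph{splitting arc} is a simple geodesic arc that meets $\alpha$ exactly at its endpoints, orthogonally, and disconnects the component of $M\setminus\alpha$ in which it lies. We call its endpoints its \emph{feet}.

If $\gamma$ is short and crosses $\alpha$, then $a/4+|\gamma|/2\le0.95\lambda$. By Lemma~\ref{lem_two}, $\gamma$ consists of two arcs, one on each side of $\alpha$. Each arc disconnects its side, because $\gamma$ separates $M$. Straightening it, with its endpoints free to slide along $\alpha$, gives a splitting arc of no greater length.

In particular splitting arcs exist, and only finitely many have length below a given bound. Let $\delta$ be a shortest one, with \emph{both} sides of $\alpha$ allowed, and put $h=|\delta|$. Call the side containing $\delta$ the \emph{north} side. Let $J\subset\alpha$ be a shorter arc between the feet of $\delta$, and put $u=|J|\le a/2$. By Corollary~\ref{cor_ortho}(i),
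\begin{equation}\label{eq_hu}
h+u\ge\lambda+2\log2 .
\end{equation}
Since $u\le c\lambda/2$ and $\lambda>7.56$, we get
\begin{equation}\label{eq_h}
h>4.47,\qquad\log\coth(h/2)<0.024 .
\end{equation}
Identify $\wt\alpha$ with $\mathbb R$ by arc length so that $[-u/2,u/2]$ is a lift of $J$. We take $y=0$.

Suppose that a lift $L$ of a short geodesic $\gamma$ crosses $\wt\alpha$ and that $\sinh d(y,L)\le S$, where $S=1.22$. Let $x$ be the crossing point, let $\theta\le90^\circ$ be the angle there, and put $E=2/\sin\theta$. Lemma~\ref{lem_two} gives
\begin{equation}\label{eq_E}
4\log E\le|\gamma|+a-2\lambda\le\tfrac25\lambda .
\end{equation}
Let $\delta_N$ and $\delta_S$ be the splitting arcs obtained from the north and south arcs of $\gamma$. The common perpendicular from $\wt\alpha$ to the next lift of $\alpha$ that $L$ meets on the north side is a lift of $\delta_N$. Let $p\in\wt\alpha$ be its foot.

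\medskip\noindent
\emph{Step 1: $|p|<u/2$.}
Let $q\in\wt\alpha$ be the projection of the north endpoint of $L$. This endpoint lies beyond a line at distance $|\delta_N|\ge h$ from $\wt\alpha$. So $|p-q|<0.024$, by (T3) and~\eqref{eq_h}. By (T2), $|q-x|=\log\cot(\theta/2)$ and $\sinh|x|\le S/\sin\theta$. Hence
\[
e^{|q|}\le\frac{(1+\cos\theta)\bigl(S+\sqrt{S^2+\sin^2\theta}\bigr)}{\sin^2\theta}
\le\frac{S(1+\cos\theta)(3-\cos\theta)}{\sin^2\theta}\le SE^2 .
\]
The middle inequality uses $S\ge1$ and $\sin^2\theta\le2(1-\cos\theta)$. It follows that
\begin{equation}\label{eq_p}
|p|<2\log E+0.23 .
\end{equation}

The shorter arc of $\gamma$ has length $n\le|\gamma|/2$. It lifts to a segment of $L$ from $x$ to a lift of $\alpha$ whose distance from $\wt\alpha$ is at least $h$. By (T2), $\sinh h\le\sinh n\sin\theta$, so $e^h(1-e^{-2h})\le2e^n/E$. With~\eqref{eq_h} this gives
\[
h<|\gamma|/2-\log E+\log2+0.001 .
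\]
Now $|\gamma|\le7\lambda/5$, so~\eqref{eq_E} yields $\lambda-|\gamma|/2\ge\frac3{10}\lambda\ge3\log E$. From~\eqref{eq_hu} we obtain
\[
u>\lambda-|\gamma|/2+\log E+\log2-0.001>4\log E+0.69 .
\]
Comparison with~\eqref{eq_p} proves Step 1.

\medskip\noindent
\emph{Step 2: both feet of $\delta_N$ lie in $J$.}
By Step 1, one foot lies in the interior of $J$. Suppose that the other lies outside $J$. Since $\delta$ disconnects the north side, $\delta_N$ meets $\delta$ at some point $v$.

The four feet of $\delta$ and $\delta_N$ cut $\alpha$ into four arcs, each joining a foot of $\delta$ to a foot of $\delta_N$. Close up each arc by following $\delta$ and $\delta_N$ to $v$. The resulting loops are non-trivial, because a hyperbolic triangle cannot have two right angles. Together they cover $\alpha$ once and each of $\delta,\delta_N$ twice. The minimality of $\delta$ gives $h\le|\delta_S|$, so
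\[
4\lambda\le a+2|\delta_N|+2h\le a+2|\delta_N|+2|\delta_S|\le a+2|\gamma|\le\tfrac{24}5\lambda-a\le\tfrac{19}5\lambda .
\]
This is impossible, which proves Step 2.

\medskip\noindent
\emph{Step 3: two lifts of $\gamma$ are too close.}
By Step 2, the other foot of $\delta_N$ lifts to a point $p'\in[-u/2,u/2]$ with $p'\ne p$. The lift of $\delta_N$ starting at $p'$ corresponds to a lift $L'$ of $\gamma$ that crosses $\wt\alpha$. We have $L'\ne L$, since the two lines pass northward from $\wt\alpha$ to different adjacent lifts of $\alpha$.

Define $x',\theta',q'$ for $L'$ as we defined $x,\theta,q$ for $L$. As before $|q'-p'|<0.024$, so $|q'|<a/4+0.024$. By (T2),
\[
\sinh d(y,L')=\sinh|x'|\,\sin\theta'\le\tfrac12e^{|q'|}\cot(\theta'/2)\sin\theta'\le e^{|q'|}.
\]
Since $\operatorname{arsinh}t\le\log(2t)+1/(4t^2)$ and $a>7.56$, this gives
\[
d(y,L')<a/4+\log2+0.03 .
\]
Also $d(y,L)\le\operatorname{arsinh}1.22<1.03$. Therefore
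\[
d(L,L')<a/4+\log2+1.06 .
\]
On the other hand, Corollary~\ref{cor_ortho}(ii) and the shortness of $\gamma$ give
\[
d(L,L')\ge\frac a2-\frac\lambda5+2\log2\ge\frac a4+\frac\lambda{20}+2\log2>\frac a4+\log2+1.07 .
\]
This contradiction proves the lemma.
\end{proof}

\subsection{Proof of Theorem A}

Assume~\eqref{eq_hyp}. Take $z$ and $X_1,X_2,X_3$ from Lemma~\ref{lem_center}, and $y\in\wt\alpha$ from Lemma~\ref{lem_barrier}. By homogeneity, some member of $\FF_K(M)$ has a lift $F$ with $F(z)=y$. Lemma~\ref{lem_center}, applied with $Y=\wt\alpha$, provides a line $L=F_*X_j$ that crosses $\wt\alpha$ and satisfies $\sinh d(y,L)<1.22$.

This line covers a separating simple closed geodesic $\gamma$ with $|\gamma|\le K^2a$. Since $1\le K\le c$,
\[
|\gamma|+a\le(K+K^{-1})Ka\le(c+c^{-1})c\lambda=\tfrac{12}5\lambda .
\]
So $\gamma$ is short, contrary to Lemma~\ref{lem_barrier}. Hence $K|\alpha|>c\lambda$.

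In genus zero every simple closed geodesic separates. Letting $|\alpha|$ tend to $\lambda$ gives $K\ge c$. \qed

\section{Concluding remarks}

It remains to bound $\KK$ from above. We adapt the construction by which~\cite{BMRT} approach their sharp constant, choosing the orbifold and its covers so that the covers have genus zero.

We use Teichm\"uller's displacement theorem~\cite{T}, in the form given in~\cite{BBCT}. It states that the center of $\D^2$ can be moved to any point at distance $t$ by a homeomorphism that fixes $\partial\D^2$ pointwise and has dilatation
\[
\psi(t)=\coth^2\frac{\pi^2}{4\mu(e^{-t})}.
\]
The function $\psi$ is continuous and increasing.

\begin{proof}[Proof of Theorem C]
Let $Q$ be the quadrilateral with angles $\pi/2$, $\pi/2$, $\pi/2$, $\pi/3$ that is symmetric about the diagonal through its acute vertex. The hyperbolic cosines of its side lengths are $\sqrt{3/2}$ and $\sqrt2$, and those of its diagonals are $3/2$ and $\sqrt3$. So its diameter $t_0$ satisfies $\cosh t_0=\sqrt3$, that is, $e^{-t_0}=\sqrt3-\sqrt2$.

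Let $\Gamma_0$ be the orientation-preserving subgroup of the group generated by reflections in the sides of $Q$. Then $\D^2/\Gamma_0$ is the double of $Q$, and its diameter is at most $t_0$. To see this for points in different copies of $Q$, draw a chord of $Q$ through their positions. The two paths joining them through the ends of the chord have total length at most $2t_0$.

Choose a side of $Q$ with right angles at both ends. The line extending it consists of copies of this side in the reflection tiling. Hence its $\Gamma_0$-translates are pairwise disjoint or equal. This line is the axis of an element $T\in\Gamma_0$, the product of the half-turns about the two ends of the side.

Let $R>t_0$. Since $\Gamma_0$ is cocompact and residually finite, it has a normal subgroup $\Gamma_1$ of finite index whose non-trivial elements move every point by more than $2R$. Choose $n\ge1$ with $T^n\in\Gamma_1$. Let $\Gamma\subset\Gamma_1$ be the normal closure of $T^n$ in $\Gamma_0$, and put $M=\D^2/\Gamma$.

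The group $\Gamma$ is generated by conjugates of $T^n$, whose axes project to simple closed geodesics in $M$ that are pairwise disjoint or equal. These curves span $H_1(M)$, so the intersection form vanishes. Thus $M$ has genus zero, and $M\ne\D^2$.

Given $p,q\in M$, an element of $\Gamma_0/\Gamma$ takes $p$ conformally to a point $p'$ with $d(p',q)\le t_0$. The disk of radius $R$ about $q$ is embedded. In the Poincar\'e metric of this disk, the distance from $p'$ to $q$ is at most
\[
t_R=2\operatorname{artanh}\frac{\tanh(t_0/2)}{\tanh(R/2)}.
\]
Apply the displacement theorem in the disk and extend by the identity. This shows that $M$ is $\psi(t_R)$-quasiconformally homogeneous.

As $R\to\infty$ we have $t_R\to t_0$, so $\KK\le\psi(t_0)$. By~\eqref{eq_mu}, $\mu(\sqrt3-\sqrt2)<2.507$, which gives $\psi(t_0)<1.756$.
\end{proof}

Theorems A and C place $\KK$ between $1.183$ and $1.76$, and we do not know its exact value. We also do not settle whether a single constant greater than $1$ works for all hyperbolic surfaces other than $\D^2$, which is Question 1 of~\cite{BCT}. Theorems A and B do restrict a sequence of counterexamples. If $K\to1$, then the systole grows at least like $2\log(1/(K-1))-2\log25$, and eventually every separating simple closed geodesic is longer than $1.18$ times the systole. The case left open is therefore the one in which all nearly shortest simple closed geodesics are non-separating.

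\end{document}
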